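\documentclass[aps,pre,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Vertices and islands in the late stage of voter coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The late-time topology of domain walls is determined rigorously for the
square-lattice voter model with three or more states. The densities of one-,
two-, and three-neighbor vertices all decay as $(\ln t)^{-3}$, and their ratios
tend to positive limits that depend neither on the number of states nor on the
initial concentrations. Vertex edges keep a finite mean length. All but a
fraction of order $(\ln t)^{-2}$ of the interface surrounds islands, whose
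perimeter distribution converges without rescaling.
\end{abstract}

\maketitle

A disordered system with several equivalent ordered states relaxes by forming
domains that grow. When curvature drives the growth, a single length $t^{1/2}$
describes the late-time pattern \cite{bray}. With three or more states the
domain walls branch, and the role of the branch points, or vertices, has been
discussed since the work of Lifshitz \cite{lifshitz} and Safran \cite{safran}.

The two-dimensional voter model coarsens without surface tension \cite{dornic},
and its wall density decays only as $1/\ln t$ \cite{fk}. Szolnoki and Szab\'o
\cite{ss04} simulated its three-state version alongside two models with surface
tension. They sorted the vertices by the number $j=1,2,3$ of other vertices to
which they are linked. The densities $\rho_j$ drifted slowly toward fixed
ratios, which they conjectured to persist. The length $E_i$ of island boundaries
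per site kept growing over the simulated times, and the law of its eventual
decay was left open. Later, largely numerical, studies of voter geometry concern
the domains \cite{tcp} and interfaces \cite{hmn,gp} of the two-state model.

The rigorous results closest to these questions concern local events. Cox,
Merle, and Perkins \cite{cmp} proved that $k$ planar random walks avoid each
other up to time $t$ with probability asymptotic to a positive multiple of
$(\ln t)^{-k(k-1)/2}$; see also Ref.~\cite{ltz}. Cox and Perkins \cite{cp}
extended this to $k$ groups of coalescing walks. These results give the
probability of any fixed voter pattern, and hence the total densities of walls
and vertices. However, to find the type of a vertex, or to decide whether a wall
closes, one must follow walls to their ends. These could recede as $t$ grows,
because the correlations extend to distances of order $t^{1/2}$.

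In this paper we show that they do not recede. We prove the conjecture on the
ratios, with a rate of convergence, and find the decay laws of each vertex
density, of the vertex edges, and of the islands. The main new step is a bound
on long walls that holds for every initial state.

Each site $x\in\ZZ^2$ carries a state $\eta_t(x)\in\{0,\dots,Q-1\}$, $Q\ge3$,
and at rate one copies a uniformly chosen nearest neighbor. Up to the unit of
time this is the pair update of Ref.~\cite{ss04}. Unless stated otherwise, the
initial states are independent, with probabilities $p_\alpha>0$. Put
\[
\sigma_2=\sum_{\alpha<\beta}p_\alpha p_\beta,\qquad
\sigma_3=\sum_{\alpha<\beta<\gamma}p_\alpha p_\beta p_\gamma .
\]
We write $|x|$ for the maximum norm and $B_r$ for the square $[-r,r]^2$ or its
set of sites. The positive constants $C,c$ may change from line to line and
depend only on $Q$ and the $p_\alpha$.

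On the square lattice four walls can meet in a plaquette, so a convention is
needed to follow them. We add a point at the center of each plaquette, join it
to the four corners, and give it the smallest of their states. In each resulting
triangle we connect the centroid to the midpoints of those sides whose ends have
different states. A triangle with two states is then traversed by a line. A
triangle with three states contains a \emph{vertex}, where three lines end. The
choice of the central state affects the topology only where four walls meet.
Other choices are discussed after the proofs.

A \emph{wall} is a maximal line with no vertex in its interior. It separates the
same two states all along its course, and its length is the number of bonds of
$\ZZ^2$ that it crosses. We shall see that all walls are finite. A closed wall
bounds an \emph{island}, and any other wall is a \emph{vertex edge}. A vertex is
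a \emph{$j$-neighbor} vertex if its three edges lead to exactly $j$ distinct
vertices.

Let $\rho_j$ be the mean number of these per site, vertices and antivertices
being counted together, and let $\rho=\rho_1+\rho_2+\rho_3$. The mean wall length
per site splits as $E=E_i+E_v$ between islands and vertex edges. The mean length
of a vertex edge is $l_v=2E_v/(3\rho)$, and $n_i$ denotes the mean number of
islands per site.

\begin{theorem}\label{th:main}
There are positive constants $A_1,A_2,A_3,A_v,A_i$ and $b$, independent of $Q$
and of the $p_\alpha$, such that, with $\varepsilon_t=(\ln\ln t)^b/\ln t$,
\begin{align}
\rho_j&=\sigma_3A_j(\ln t)^{-3}\,[1+O(\varepsilon_t)],\label{eq:rho}\\
E_v&=\sigma_3A_v(\ln t)^{-3}\,[1+O(\varepsilon_t)],\label{eq:Ev}\\
E_i&=4\pi\sigma_2(\ln t)^{-1}\,[1+O(\varepsilon_t)],\label{eq:Ei}\\
n_i&=\sigma_2A_i(\ln t)^{-1}\,[1+O(\varepsilon_t)].\label{eq:ni}
\end{align}
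\end{theorem}

With $A=A_1+A_2+A_3$ it follows that
\[
\frac{\rho_j}{\rho}=\frac{A_j}{A}+O(\varepsilon_t),\qquad
l_v=\frac{2A_v}{3A}+O(\varepsilon_t),
\]
and that $1-E_i/E$ is of order $(\ln t)^{-2}$. The theorem rests on the
following estimate.

\begin{theorem}\label{th:wall}
For every initial configuration, every integer $R\ge2$, and every $t\ge R^2$,
the probability that some wall at time $t$ meets both $B_{\sqrt R}$ and the
complement of $B_R$ is at most $C\exp[-c(\ln R)^{1/3}]$.
\end{theorem}

We first estimate the probabilities of patterns in a box, keeping track of the
size of the box. We then prove Theorem~\ref{th:wall} by surrounding the origin
with barriers on many scales, and finally combine the two.

All the arguments use duality \cite{liggett}. Tracing the state of a site
backward in time gives a rate-one simple random walk. These walks are
independent until they meet, and move together afterward. The state at time $t$
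is the state at time $t-s$ of the site reached by the walk after time $s$.

We use three standard groups of facts about a single walk, with transition
probability $g_v(y)$ \cite{ll}.

(a) One has $g_v(y)\le C/(1+v)$ and
$\sum_y|g_v(y+z)-g_v(y)|\le C|z|/\sqrt v$. Also $g_v(y)\ge c/v$ if $v\ge1$ and
$|y|$ is at most a fixed multiple of $\sqrt v$.

(b) The walk moves by $u$ or more before time $v$ with probability at most
$Cv/u^2$, and at most $Ce^{-cu^2/v}$ if $u\le v$.

(c) The potential kernel $a(y)$ vanishes at $0$ and equals $1$ at its neighbors.
Away from $0$ it is positive and harmonic, and $a(y)=(2/\pi)\ln|y|+O(1)$. Its
nearest-neighbor differences are at most $C/(1+|y|)$.

We also need one fact about coalescing walks started from all sites.

(d) At time $s\ge2$, any $k$ distinct sites are all occupied with probability at
most $(C\ln s/s)^k$. This combines the density found by Bramson and Griffeath
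\cite{bg} with the negative correlation inequality of van den Berg and Kesten
\cite{vdbk}, as in Ref.~\cite{ltz}.

Throughout, $\kappa=k(k-1)/2$. For distinct sites $x=(x_1,\dots,x_k)$, let
$f(t;x)$ be the probability that no two of the walks started there meet by time
$t$, and let $h(x)=\ln(3+\diam x)$. For fixed $x$ the next lemma is known
\cite{cmp,ltz}, and $K(x)>0$ by Proposition~1.3 of Ref.~\cite{cmp}. What we need
is the dependence on $x$. The product trial function in the proof goes back to
Gaudilli\`ere \cite{gaud}.

\begin{lemma}\label{le:nc}
For $k=2,3,4$ there is $K(x)$ such that, for $t\ge16$,
\begin{gather*}
K(x)+(\ln t)^\kappa f(t;x)\le Ch(x)^\kappa,\\
|(\ln t)^\kappa f(t;x)-K(x)|\le Ch(x)^{\kappa+1}\frac{\ln\ln t}{\ln t}.
\end{gather*}
For $k=2$, $K(x)=\pi a(x_1-x_2)$.
\end{lemma}

\begin{proof}
Let $X_s$ be $k$ independent walks, $\mathcal L$ their generator, and $T$ the
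first meeting time. Put $\Phi(x)=\prod_{i<j}a(x_i-x_j)$ and
$m(s)=\EE[\Phi(X_s);T>s]$. Since $\Phi(X_T)=0$, we have
$m'(s)=\EE[\mathcal L\Phi(X_s);T>s]$. In $\mathcal L\Phi$ the terms containing a
single difference of $a$ cancel by harmonicity. Thus, for distinct sites,
\[
|\mathcal L\Phi(x)|\le\sum_{i,j,l}
\frac{Ch(x)^{\kappa-2}}{(1+|x_i-x_j|)(1+|x_i-x_l|)},
\]
where the three indices are distinct. For $k=2$ the sum is empty and $m$ is
constant.

Let $s\ge s_0=(C_0+\diam x)^2$, with $C_0$ large, and let $\ell=\ln s$. Since
$\EE(\diam X_s)^4\le Cs^2$, the event $\diam X_s>s$ contributes $O(s^{-3/2})$ to
the mean of any fixed power of $h(X_s)$. Replace $T>s$ by $T>s/2$, and condition
on the past at time $s/2$ and on the path of walk $i$. Walks $j$ and $l$ are then
independent, and by (a) each of the two reciprocal factors has mean at most
$Cs^{-1/2}$. Hence
\begin{equation}\label{eq:mprime}
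|m'(s)|\le C\ell^{\kappa-2}s^{-1}f(s/2;x)+Cs^{-3/2}.
\end{equation}
By (a) and (b), all pair distances at time $s$ lie between $s^{1/2}\ell^{-4}$
and $s^{1/2}\ell^{4}$, except with probability $C\ell^{-8}$. As $\kappa\le6$,
(c) gives
\begin{equation}\label{eq:mf}
m(s)=\Big(\frac\ell\pi\Big)^{\kappa}f(s;x)
\Big[1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big]+O(\ell^{-2}).
\end{equation}
Equations (\ref{eq:mprime}) and (\ref{eq:mf}) yield
$|m'(s)|\le C[1+m(s/2)]/(s\ell^2)$ for $s\ge2s_0$. On $[s_0,2s_0]$ we have
$m\le Ch(x)^\kappa$. Since $1/(s\ln^2s)$ is integrable, Gronwall's inequality
extends this bound to all $s\ge s_0$. Therefore $m(\infty)$ exists, and
$|m(t)-m(\infty)|\le Ch(x)^\kappa/\ln t$ for $t\ge2s_0$. With
$K=\pi^\kappa m(\infty)$, Eq.~(\ref{eq:mf}) proves the lemma for these $t$. For
smaller $t$ it follows from $\ln t\le Ch(x)$.
\end{proof}

Let $N_s$ be the number of distinct walks at time $s$ among those started from
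$B_n$, where $n\ge3$.

\begin{lemma}\label{le:N}
One has $\EE N_{n^2}\le C(\ln n)^3$. For $k=2,3,4$ and $t\ge3$,
\[
\PP(N_t\ge k)\le C(\ln n)^{18}(\ln t)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Let $D$ be the largest norm of a walk at time $n^2$. By (b), the event
$D>2n\ln n$ has probability at most $Cn^2e^{-c\ln^2n}$. Since $N_{n^2}\le Cn^2$
and $\EE D^2\le Cn^4$, the Cauchy--Schwarz inequality shows that this event
contributes $O(1)$ to the expectations below. On its complement, (d) bounds the
mean number of $k$-tuples of distinct walks by $C(\ln n)^{3k}$. The case $k=1$
is the first claim.

The second claim is trivial for $t\le n^4$. For larger $t$, the Markov property
and Lemma~\ref{le:nc} bound $(\ln t)^\kappa\PP(N_t\ge k)$ by
\[
C\,\EE\Big[\binom{N_{n^2}}{k}\ln^\kappa(3+2D)\Big]\le C(\ln n)^{3k+\kappa},
\]
and $3k+\kappa\le18$.
\end{proof}

The next lemma is a quantitative form of Proposition~1.6 of Ref.~\cite{cp}.

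\begin{lemma}\label{le:local}
Let $k\in\{2,3\}$. Let $F$, with $|F|\le1$, depend only on the relative order of
the states in $B_n$ and vanish unless at least $k$ states are present. There is
a number $\nu(F)$, independent of $Q$ and of the $p_\alpha$, such that for
$t\ge32$
\[
|(\ln t)^\kappa\EE F(\eta_t)-\sigma_k\nu(F)|
\le C(\ln n)^{18}\frac{\ln\ln t}{\ln t}.
\]
If $F\ge0$, and $F>0$ on some pattern with exactly $k$ states, then $\nu(F)>0$.
\end{lemma}

\begin{proof}
On $N_t<k$ we have $F=0$. By Lemma~\ref{le:N}, the event $N_t>k$ has probability
at most $C(\ln n)^{18}(\ln t)^{-\kappa-k}$, which is within the error.

Let $\tau$ be the time at which the number of walks drops to $k$. Let $Y$ be
their positions and $\Pi$ the partition of $B_n$ into $k$ coalesced classes at
that time. Let $G(\Pi)$ be the sum of $F$ over the $k!$ strict orderings of the
classes. Independent initial states realize each ordering with probability
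$\sigma_k$, so
\[
\EE[F;N_t=k]=\sigma_k\EE[G(\Pi)f(t-\tau;Y);\tau\le t].
\]

Put $H=\ln(3+\tau+\diam Y)$. If $H>u>8\ln n$, then either $\tau>e^{u/2}$ or some
walk moves by $e^u/4$ before time $e^{u/2}$. Lemma~\ref{le:N} and (b) give
$\PP(H>u)\le C(\ln n)^{18}u^{-\kappa-k}$, a bound that is trivial for smaller
$u$. Since $k\ge2$, we get $\EE H^{\kappa+1}\le C(\ln n)^{18}$.

We claim that
\[
|(\ln t)^\kappa f(t-\tau;Y)1_{\tau\le t}-K(Y)|
\le CH^{\kappa+1}\frac{\ln\ln t}{\ln t}.
\]
For $\tau\le t/2$ this is Lemma~\ref{le:nc}. For $\tau>t/2$ we have
$H\ge c\ln t$, and both terms on the left are at most $CH^\kappa$. Taking
expectations proves the estimate, with
\begin{equation}\label{eq:nu}
\nu(F)=\EE[G(\Pi)K(Y)].
\end{equation}

Finally, every partition into $k$ classes has positive probability. Indeed, the
walks can first move one at a time, without meeting, from $x$ to $3x$. They can
then merge class by class along paths that otherwise avoid $3\ZZ^2$. As $K>0$,
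the last claim follows.
\end{proof}

We now turn to the barriers. For a state $\alpha$, the indicator $\zeta_t(x)$ of
$\eta_t(x)>\alpha$ is a two-state voter model. Call $x$ a 1-site if
$\zeta_t(x)=1$. Let $S_n$ be the event that, in the annulus $n\le|x|\le3n$, at
least one of the following holds:

(i) a nearest-neighbor circuit of 1-sites surrounds the origin;

(ii) no nearest-neighbor path of 1-sites joins $|x|=n$ to $|x|=3n$.

\noindent
On $S_n$, \emph{no wall between $\alpha$ and a state $\beta>\alpha$ meets both
$B_{n-3}$ and the complement of $B_{3n+3}$.} Indeed, every bond crossed by such
a wall has an end in state $\alpha$, so the wall cannot cross the circuit in
(i). Moreover, the points in state $\beta$ along the wall form a path in the
triangulation. If this path uses a center, all four corners of that plaquette
have states at least $\beta$, and the center can be bypassed through them. This
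produces a path excluded by (ii).

To estimate $\PP(S_n)$ we use the crossing theorem of K\"ohler-Schindler and
Tassion \cite{kst}. It provides an increasing homeomorphism $\psi$ of $[0,1]$
with the following property. Take any bond percolation measure on $\ZZ^2$ that
is positively associated and invariant under the lattice symmetries. If it
crosses a $6n\times2n$ rectangle in the short direction with probability
$\theta$, then it crosses it in the long direction with probability at least
$\psi(\theta)$.

\begin{lemma}\label{le:rsw}
There is $c_1>0$ such that $\PP(S_n)\ge c_1$ for all $n\ge1$ and $t\ge0$,
whenever the $\zeta_0(x)$ are independent with a common mean $q\in[0,1]$.
\end{lemma}

\begin{proof}
Declare a bond open if both its ends are 1-sites. The voter model is attractive,
so by Harris' theorem \cite{harris,liggett} $\zeta_t$ is positively associated.
Hence so are the bonds, and their law has the lattice symmetries. Cover the
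annulus by $[-3n,3n]\times[n,3n]$ and its three rotations.

If $\theta\ge1/2$, all four rectangles are crossed in the long direction with
probability at least $\psi(1/2)^4$, and then (i) holds. If $\theta<1/2$, none of
them is crossed in the short direction with probability at least $2^{-4}$, and
then (ii) holds.
\end{proof}

We need the same bound for an arbitrary initial configuration. It will follow
because a box soon has so few ancestors that they sample the past almost
independently. This mechanism underlies the theory of diffusive clustering
\cite{cg,bcg}, where successive scales are separated by fixed powers. Here the
scales must be much closer together.

\begin{lemma}\label{le:few}
Let $r$ be large, $\ell=\ln r$, and $u=r^2\exp(\ell^{2/3}/2)$. The walks started
from $B_r$ satisfy $\EE N_u\le C\ell^{2/5}$.
\end{lemma}

\begin{proof}
Put $m=\lceil\ell^{2/5}\rceil$, $d=\ell^{1/5}$, and $u_j=r^2e^{jd}$ for
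$0\le j\le J=\lfloor\ell^{2/3}/(2d)\rfloor$. Note that $m^2d\ge\ell$.

Start $m$ independent walks in $B_{2\ell\sqrt{u_j}}$. Let $Z$ be the time that
two of them spend together during $[\ell^2u_j,(e^d-1)u_j]$, summed over all
pairs. By (a), $\EE Z\ge cm^2d$.

Two different pairs are together at times $v$ and $v'$, respectively, with
probability at most $C/(vv')$. To see this, choose in each pair a walk that is
not in the other pair, and condition on all the remaining walks. A single pair
is together at both times $v<v'$ with probability at most $C/[v(1+v'-v)]$.
Therefore
\[
\EE Z^2\le C(m^4d^2+m^2d\,\ell)\le Cm^4d^2,
\]
and $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge c$.

By (b), the coalescing walks all lie in $B_{2\ell\sqrt{u_j}}$ at time $u_j$,
except with probability $O(r^{-2})$. Form $\lfloor N_{u_j}/m\rfloor$ disjoint
groups of $m$ walks. Each group loses a member by time $u_{j+1}$ with
probability at least $c$. Since $N_{u_j}\le Cr^2$, this gives
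\[
\EE N_{u_{j+1}}\le(1-c/m)\,\EE N_{u_j}+C .
\]
Lemma~\ref{le:N} gives $\EE N_{u_0}\le C\ell^3$, and $J/m\ge c\ell^{1/15}$.
Iterating, we obtain $\EE N_u\le\EE N_{u_J}\le Cm$.
\end{proof}

\begin{lemma}\label{le:any}
Let $n$ be large and $r=3n$. For every $\zeta_0$ and every
$t\ge r^2\exp[(\ln r)^{2/3}]$, one has $\PP(S_n)\ge c_1/2$.
\end{lemma}

\begin{proof}
Take $\ell$ and $u$ as in Lemma~\ref{le:few}, and put $w=\ell^4u\le t$. By the
Markov property it suffices to treat $t=w$. Let
$q=\sum_yg_{w-2u}(y)\zeta_0(y)$. We compare the law of $\zeta_w$ in $B_r$ with
the law at time $2u$ of the model started from independent states of mean $q$.
By Lemma~\ref{le:rsw}, it is enough to show that their total variation distance
is $o(1)$ as $r\to\infty$, uniformly in $\zeta_0$.

By Lemma~\ref{le:few} and (b), with probability $1-o(1)$ we have
$N_u\le\ell^{9/20}$, and all walks lie in $B_{\ell\sqrt u}$ at time $2u$. Two
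independent walks with arbitrary starting points meet during $[u,w]$ with
probability at most
\[
\frac{\int_u^{2w}C\,dv/v}{\int_0^wg_{2v}(0)\,dv}\le C\,\frac{\ln\ell}{\ell}.
\]
Here the numerator bounds their mean time together during $[u,2w]$, and the
denominator is a lower bound for this time given a meeting. Apply this to the at
most $\ell^{9/10}$ pairs present at time $u$. It shows that a coalescence during
$[2u,w]$ has probability $o(1)$.

We may therefore continue the walks present at time $2u$ independently. They
then read independent states from $\zeta_0$. By (a), the means of these states
differ from $q$ by at most $C\ell\sqrt{u/w}=C/\ell$. Replacing every mean by $q$
costs at most $C\ell^{9/20}/\ell=o(1)$, and produces exactly the comparison law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wall}]
We may assume that $R$ is large. Put $\lambda=\exp[(\ln R)^{2/3}]$ and
$J=\lfloor(\ln R)^{1/3}/3\rfloor$. For $1\le j\le J$ let
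\[
n_j=\lceil R^{1/2}\lambda^j\rceil,\quad w_j=9n_j^2\lambda,\quad
L_j=n_j\lambda^{3/4}.
\]
Since $\lambda^J\le R^{1/3}$, we have $n_j-3\ge\sqrt R$, $3n_j+3\le R$, and
$w_j\le R^2\le t$. Also $w_j$ is long enough for Lemma~\ref{le:any} at scale
$n_j$. Fix $\alpha$. It suffices to bound the probability that none of the
events $S_{n_j}$ occurs at time $t$.

Consider the nested space-time boxes $\Lambda_j=B_{L_j}\times(t-w_j,t]$, with
$\Lambda_0$ empty. Let $\mathcal F_j$ be generated by the updates outside
$\Lambda_j$. Starting from $\zeta_{t-w_j}$, perform only the updates in
$\Lambda_j\setminus\Lambda_{j-1}$, and let $\tilde S_j$ be the event that the
result satisfies $S_{n_j}$. This event is $\mathcal F_{j-1}$-measurable.

The events $\tilde S_j$ and $S_{n_j}$ agree unless a backward walk from the
$j$th annulus leaves $\Lambda_j$ through its sides or enters $\Lambda_{j-1}$.
The first possibility requires a displacement $L_j/2$ within time $w_j$. The
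second requires a displacement $L_{j-1}$ within time $w_{j-1}$. By (b), their
total probability is at most $CR^2\exp(-c\lambda^{1/2})\le1/R$, and they are
independent of $\zeta_{t-w_j}$.

Given $\mathcal F_j$, the configuration $\zeta_{t-w_j}$ is known and the updates
in $\Lambda_j$ keep their original law. Lemma~\ref{le:any} therefore gives
\[
\PP(\tilde S_j\mid\mathcal F_j)\ge c_1/2-1/R\ge c_1/4 .
\]
The events $\tilde S_i$ with $i>j$ are $\mathcal F_j$-measurable. Conditioning
in turn on $\mathcal F_1,\dots,\mathcal F_J$, we find
\[
\PP(\text{no $S_{n_j}$ occurs})\le(1-c_1/4)^J+J/R .
\]
Summing over $\alpha$ completes the proof.
\end{proof}

We return to independent initial states and check that all walls are finite. By
Lemma~\ref{le:rsw}, with probability at least $c_1$ infinitely many $S_n$ occur,
and then no wall with lower state $\alpha$ is infinite. The latter event is
translation invariant. The field $\eta_t$ is ergodic, being a
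translation-covariant function of independent, identically distributed
variables. Hence that event has probability one.

Theorem~\ref{th:main} is a special case of the following result.

\begin{theorem}\label{th:obs}
Let $F$, with $|F|\le1$, be a function of the family of walls that meet $B_1$,
regarded as curves. Either let $k=2$ and suppose that $F=0$ when the family is
empty, or let $k=3$ and suppose that $F=0$ when it contains no vertex edge.
Then, uniformly in $F$,
\[
(\ln t)^\kappa\EE F=\sigma_k\nu(F)+O(\varepsilon_t),
\]
where $\nu(F)$ is independent of $Q$ and of the $p_\alpha$.
\end{theorem}

\begin{proof}
Let $\cR$ be the smallest integer $R\ge2$ such that the family lies in $B_R$.
Let $M_k(n)$ be the event that $B_n$ contains at least $k$ states at time $t$.
We first show that, for $2\le R\le t^{1/3}$,
\begin{equation}\label{eq:joint}
\PP\big(\cR>R,\;M_k(2R)\big)\le\frac{Ce^{-c(\ln R)^{1/3}}}{(\ln t)^{\kappa}} .
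\end{equation}
Let $D$ be the smallest $n$ such that $B_n$ contains $k$ states at time
$t-R^2\ge t/2$. By Lemma~\ref{le:N},
\[
\PP(D\le n)\le C(\ln n)^{18}(\ln t)^{-\kappa}.
\]
Condition on the configuration at that time. If $D\le R^3$,
Theorem~\ref{th:wall} bounds the conditional probability of $\cR>R$ by
$Ce^{-c(\ln R)^{1/3}}$. This is where an arbitrary initial state is needed. If
$2^iR^3<D\le2^{i+1}R^3$ with $i\ge0$, then $M_k(2R)$ requires a walk from
$B_{2R}$ to move by $2^{i-1}R^3$ in time $R^2$. By (b) this has probability at
most $CR^{-2}4^{-i}$. Summing, and decreasing $c$ to absorb the powers of
$\ln R$, gives (\ref{eq:joint}).

If $F\ne0$, then $M_k(\cR)$ holds. Split the event $\cR>R$ into the ranges
$2^iR<\cR\le2^{i+1}R$, and use (\ref{eq:joint}) as long as $2^iR\le t^{1/3}$. On
the remaining ranges $\cR>t^{1/3}$, which by Theorem~\ref{th:wall} has
probability at most $Ce^{-c(\ln t)^{1/3}}$. Decreasing $c$ again, we obtain
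\begin{equation}\label{eq:tail}
(\ln t)^\kappa\,\EE[\,|F|;\cR>R\,]\le Ce^{-c(\ln R)^{1/3}}
\end{equation}
for $2\le R\le t^{1/3}$.

For $R\ge3$ the truncation $F_R=F1_{\cR\le R}$ satisfies the hypotheses of
Lemma~\ref{le:local} with $n=R$. Letting $t\to\infty$ in (\ref{eq:tail}) shows
that $\nu(F_R)$ converges as $R\to\infty$, with error
$Ce^{-c(\ln R)^{1/3}}$. Call the limit $\nu(F)$. Then
\begin{multline*}
|(\ln t)^\kappa\EE F-\sigma_k\nu(F)|\\
\le Ce^{-c(\ln R)^{1/3}}+C(\ln R)^{18}\frac{\ln\ln t}{\ln t}.
\end{multline*}
The choice $R=\lceil\exp[(\ln\ln t)^4]\rceil$ proves the theorem with $b=73$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $\rho_j$, let $F$ count the $j$-neighbor vertices in the plaquette
$[0,1]^2$. For $E_v$, let $F$ count how many of the two bonds leading right and
up from the origin are crossed by vertex edges. In both cases $k=3$. For $n_i$,
let $F$ be the sum, over these two bonds, of the reciprocal length of the closed
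wall crossing the bond, if there is one. Here $k=2$. Each $F$ is bounded by $4$,
so Theorem~\ref{th:obs} gives Eqs.~(\ref{eq:rho}), (\ref{eq:Ev}), and
(\ref{eq:ni}), provided the constants are positive.

Since $F\ge0$, we have $\nu(F)\ge\nu(F_R)$. By Lemma~\ref{le:local} it suffices
to exhibit one finite pattern for each quantity. In a background of state 2, a
single site in state 0 is an island. Two adjacent $2\times2$ blocks in states
$0,1$ have one-neighbor vertices. Three such blocks in a row, in states $0,1,0$,
have two-neighbor vertices. Finally, take a large square frame of thickness two,
cut it at the middle of each side, and give the four pieces states $0,1,0,1$.
Its walls form the graph of a cube, so every vertex has three neighbors.
Suitable translates of these patterns make each $F$ positive.

Two neighboring sites differ with probability $2\sigma_2f(t;x)$, where $x$ is
the pair of sites. There are two bonds per site, so Lemma~\ref{le:nc} gives
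$E=4\pi\sigma_2(\ln t)^{-1}[1+O(\varepsilon_t)]$. Subtracting $E_v$ proves
Eq.~(\ref{eq:Ei}).
\end{proof}

The uniformity in $F$ gives more than the averages in Theorem~\ref{th:main}.
Restricting the above functions to walls with lengths in an arbitrary set shows
that the perimeter of an island and the length of a vertex edge converge in
total variation, without rescaling. By (\ref{eq:tail}), the limits are
probability distributions on finite lengths.

The convergence of the vertex ratios does not depend on our choice of the
central state. Suppose that each center copies a corner selected by any other
fixed rule that uses only the order of the four states and independent random
numbers. A uniformly chosen corner is one example. Then \emph{Eq.~(\ref{eq:rho})
still holds, with positive constants that depend only on the rule}.

The proof is a counting argument in the spirit of Burton and Keane \cite{bk}.
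For every wall of length at least $m\ge3$, let each of its ends give a weight
$1/m$ to each of the first $m$ bonds that the wall crosses from that end. A bond
receives at most $2/m$, and it receives nothing unless three states occur within
distance $m+2$. By translation invariance and Lemma~\ref{le:N}, the mean number
of such ends per site is at most
\[
\frac4m\,\PP\big(M_3(m+3)\big)\le\frac{C(\ln m)^{18}}{m\,(\ln t)^3}.
\]
Now count the $j$-neighbor vertices in $[0,1]^2$ whose three walls are shorter
than $m$, and average over the random numbers. Lemma~\ref{le:local} applies to
this count with $n=m+1$. The last step of the proof of Theorem~\ref{th:obs},
with the preceding bound in place of (\ref{eq:tail}) and $m=\lceil\ln t\rceil$,
gives Eq.~(\ref{eq:rho}). The same patterns give positivity, since no four walls
meet in them.

These patterns also bear on the Potts model, for which the decays
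$\rho_2\propto t^{-1/2}$ and $\rho_3\propto t^{-1}$ were reported in
Ref.~\cite{ss04}. At temperature $T>0$ each proposed change is accepted with
probability at least $(1+e^{4/T})^{-1}$. Whatever the configuration, any fixed
pattern is therefore created within one unit of time with probability bounded
below. Hence all three $\rho_j$ stay above a positive constant for $t\ge1$. The
reported power laws can describe only an intermediate regime, or the excess over
a small thermal background.

Some questions remain. The constants $A_j$, $A_v$, and $A_i$ are obtained as
limits of the expectations (\ref{eq:nu}), and we have no closed form for them.
The exponent $1/3$ in Theorem~\ref{th:wall} and the value of $b$ are not
optimized. The simulations removed four-edge vertices by repeated random
invasions \cite{ss02}, a procedure that our conventions do not include, so their
limiting ratios need not equal $A_j/A$ numerically. We prove nothing about the
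extended voter model of Ref.~\cite{ss04}.

In summary, the three kinds of vertices in the voter model reach fixed, positive
proportions, which are the same for every $Q\ge3$ and all initial
concentrations. Their common decay $(\ln t)^{-3}$ is faster than the
$(\ln t)^{-2}$ that a single length $1/E\sim\ln t$ would imply. The growth of
the island energy is a transient: islands eventually carry almost the whole
interface, and for three equally likely states $E_i\sim4\pi/(3\ln t)$. As the
system coarsens, islands and vertex edges become rarer while their length
distributions settle to fixed limits.

\end{document}
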